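\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title[Unweighted numbers of dessins d'enfants]{Quasi-polynomiality of unweighted numbers of dessins d'enfants and of lattice points in the coarse moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the number of isomorphism classes of $r$-hypermaps depends on the lengths of the faces. For every genus and every stable number of faces, labelled or not, it is a finite sum of quasi-polynomials multiplied by explicit binomial coefficients. This extends to the unweighted count a structure known for the count weighted by automorphisms.

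In the second part we show that the number of lattice points in the coarse moduli space of curves, and the number of those fixed by a permutation of the marked points, is a quasi-polynomial in the squares of the perimeters. Its constant term is the equivariant Euler characteristic of the coarse moduli space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies the enumeration of Grothendieck's dessins d'enfants up to isomorphism. We consider $r$-hypermaps, that is, covers of the sphere branched over three points, with all ramification indices over one of them equal to a fixed integer $r\geq 2$. For $r=2$ these are the usual maps on oriented surfaces.

In Hurwitz theory a cover is usually counted with the weight $1/|\Aut|$. Write $a=r[a]+\langle a\rangle$ with $0\leq\langle a\rangle<r$, and put
\[
B(a)=\binom{a-1}{[a]},\qquad a\geq 1 .
\]
For $2g-2+n>0$, the weighted number of $r$-hypermaps of genus $g$ with labelled faces of lengths $\vec\mu=(\mu_1,\dots,\mu_n)$ has the form
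\begin{equation}\label{eq:weighted}
P^{\langle\vec\mu\rangle}(\vec\mu)\prod_{i=1}^n B(\mu_i),
\end{equation}
where $P^{\langle\vec\mu\rangle}$ is a polynomial that depends on the residues $\langle\mu_i\rangle$. This was conjectured by Do and Manescu \cite{DM} and proved by Kramer, Lewa\'nski and Shadrin \cite{KLS}. It also follows from the topological recursion of \cite{CEO,DOPS}.

We prove that the actual number $u_{g;\vec\mu}$ of isomorphism classes has the form
\begin{equation}\label{eq:intro}
u_{g;\vec\mu}=\sum_{\substack{1\leq\ell\leq 6(2g-2+n)\\ \ell\mid\mu_1,\dots,\ \ell\mid\mu_n}}
P_\ell^{\langle\vec\mu/\ell\rangle}(\vec\mu)\prod_{i=1}^n B(\mu_i/\ell),
\end{equation}
where the $P_\ell$ are again polynomials and the term $\ell=1$ is \eqref{eq:weighted}. Theorem~\ref{thm:main} gives the same structure for the number of classes fixed by any permutation of the labels, and hence for hypermaps with unlabelled faces.

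\subsection{Unweighted enumeration}
The reduction of an unweighted count to weighted counts of quotients is due to Liskovets \cite{L} for planar maps, and to Mednykh and Nedela \cite{MN1,MN2} for maps and hypermaps of any genus. These works count by the total size. Recently Song \cite{S} used unrooted hypermaps to pass from weighted to unweighted Hurwitz numbers when one ramification profile is a hook. Our proposition~\ref{prop:quot} is the Mednykh--Nedela reduction with the face lengths recorded.

Formula~\eqref{eq:weighted} does not apply to the quotients, because a quotient of an $r$-hypermap has hyperedges shorter than $r$. With short hyperedges, quasi-polynomiality is in fact false in general (remark~\ref{rem:sharp}). We show that it holds when all short hyperedges have length at most $r/2$. This covers all quotients, where the lengths are proper divisors of $r$.

For $r=2$ there is a related count. Norbury \cite{N} proved that the weighted number of integral metric ribbon graphs with given perimeters is a quasi-polynomial in their squares, whose constant term is the orbifold Euler characteristic of $\M_{g,n}$. Theorem~\ref{thm:lattice} is the unweighted and $S_n$-equivariant version. The constant terms that it produces are the Euler characteristics computed by Harer and Zagier \cite{HZ} and by Gorsky \cite{G}.

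The scope of the paper is limited. The question answered here is the unweighted form of the Do--Manescu conjecture and of Norbury's theorem, and we do not know of a place where it was stated as a conjecture. The quotient method and the topological recursion are known tools. To our knowledge, theorems~\ref{thm:main} and~\ref{thm:lattice} are new.

\subsection{Organization of the paper}
In section~\ref{sec:quot} we reduce the problem to weighted counts of decorated hypermaps. In section~\ref{sec:curve} we describe a space of functions on a family of spectral curves and its behaviour under deformation. The main result is stated and proved in section~\ref{sec:main}. Section~\ref{sec:lattice} treats lattice points. Appendix~\ref{sec:app} contains an example in genus one and the two unstable cases.

\section{Hypermaps and their quotients}\label{sec:quot}

In this section we fix the definitions and express the unweighted numbers through weighted ones.

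\subsection{Hypermaps}
A \emph{hypermap} is a finite non-empty set of darts with two permutations $\sigma_0,\sigma_1$ that generate a transitive group. Its \emph{vertices}, \emph{hyperedges} and \emph{faces} are the cycles of $\sigma_0$, $\sigma_1$ and $\sigma_0\sigma_1$. Equivalently, it is a connected cover $C\to\mathbb{CP}^1$ branched over at most $0,1,\infty$. The three kinds of cells are the points over these three values, and the length of a cell is its ramification index. The genus of the hypermap is the genus of $C$. An \emph{$r$-hypermap} is a hypermap whose hyperedges all have length $r$.

\begin{definition}
Let $\tau\in S_n$ have cycles of lengths $c_1,\dots,c_m$, and let $\vec\mu$ take the constant value $a_i$ on the $i$-th cycle. Relabelling the faces by $\tau$ permutes the isomorphism classes of $r$-hypermaps of genus $g$ with labelled faces of lengths $\vec\mu$. We denote the number of fixed classes by $u^\tau_g(a_1,\dots,a_m)$.
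\end{definition}

For $\tau=\mathrm{id}$ this number is $u_{g;\vec\mu}$. By Burnside's lemma, the number of classes with unlabelled faces is the average of $u_g^\tau$ over all $\tau$ that preserve $\vec\mu$.

\begin{definition}
Let $\vec\jmath=(j_1,\dots,j_K)$ with $0\leq j_s<r$. A \emph{decorated hypermap of type $\vec\jmath$} is a hypermap with $K$ distinct marked cells, labelled $1,\dots,K$. The $s$-th of them is a vertex if $j_s=0$, and a hyperedge of length $j_s$ otherwise. All unmarked hyperedges have length $r$.

We denote by $w_h(\vec a;\vec\jmath)$ the sum of $1/|\Aut|$ over decorated hypermaps of type $\vec\jmath$ and genus $h$ with labelled faces of lengths $\vec a=(a_1,\dots,a_m)$. It is zero if some $a_i$ is not an integer.
\end{definition}

\subsection{Symmetry types}

\begin{definition}
A \emph{symmetry type} for $(g,\tau)$ is a tuple
\[
\mathsf s=(\ell;\,h;\,e_1,\dots,e_k;\,v_1,\dots,v_p)
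\]
of integers with $\ell\geq1$, $h\geq0$ and $e_\alpha,v_\beta\geq2$, such that all $c_i$, $e_\alpha$, $v_\beta$ divide $\ell$, all $e_\alpha$ divide $r$, and
\begin{equation}\label{eq:RH}
2g-2+n=\ell\Big(2h-2+m+\sum_{\alpha}\big(1-\tfrac1{e_\alpha}\big)+\sum_{\beta}\big(1-\tfrac1{v_\beta}\big)\Big).
\end{equation}
We put $\vec\jmath(\mathsf s)=(r/e_1,\dots,r/e_k,0,\dots,0)$, with $p$ zeros.

Take a closed oriented surface of genus $h$ with $m+k+p$ punctures. We denote by $\varepsilon(\mathsf s)$ the number of surjections from its first homology group onto $\Z/\ell$ that send the loops around the punctures to elements of orders $\ell/c_i$, $e_\alpha$ and $v_\beta$, respectively.
\end{definition}

\begin{lemma}\label{lem:finite}
If $2g-2+n>0$, there are finitely many symmetry types. Each of them satisfies $\ell\leq6(2g-2+n)$ and $2h-2+m+k+p>0$.
\end{lemma}

\begin{proof}
The bracket in \eqref{eq:RH} is positive and at most $2h-2+m+k+p$. If $2h-2+m\geq0$, the bracket is at least $1/2$. Otherwise $(h,m)=(0,1)$, and its least positive value is $1-\frac12-\frac13=\frac16$. This bounds $\ell$, and then \eqref{eq:RH} bounds $h$, $k$ and $p$.
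\end{proof}

\begin{proposition}\label{prop:quot}
We have
\begin{equation}\label{eq:quot}
u_g^\tau(\vec a)=\sum_{\mathsf s}\frac{c_1\cdots c_m\,\varepsilon(\mathsf s)}{\ell\;k!\,p!}\;
w_h\Big(\frac{a_1c_1}{\ell},\dots,\frac{a_mc_m}{\ell};\ \vec\jmath(\mathsf s)\Big).
\end{equation}
\end{proposition}

\begin{proof}
For a groupoid, call the sum of $1/|\Aut|$ over its isomorphism classes its \emph{mass}. Let $M$ be an $r$-hypermap with labelled faces. The automorphisms of the underlying unlabelled hypermap that induce $\tau$ on the labels form a coset of $\Aut M$ if the class of $M$ is fixed by $\tau$. Otherwise there are none. Hence $u^\tau_g$ is the mass of the groupoid of pairs $(M,\gamma)$, where $\gamma$ is such an automorphism.

Let $\gamma$ have order $\ell$. It acts freely on the darts, so $C\to\bar C=C/\langle\gamma\rangle$ is a $\Z/\ell$-cover of a hypermap $\bar M$, branched only at its cells. A face in the $i$-th cycle of $\tau$ has a stabilizer of order $\ell/c_i$, so its image has length $a_ic_i/\ell$. A hyperedge with a stabilizer of order $e$ has an image of length $r/e$.

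Mark the $k$ hyperedges and the $p$ vertices of $\bar M$ over which the cover is branched, and number them in one of the $k!\,p!$ possible ways. The orders of the stabilizers then give a symmetry type $\mathsf s$, equation~\eqref{eq:RH} being the Riemann--Hurwitz formula. The quotient $\bar M$ becomes a decorated hypermap of type $\vec\jmath(\mathsf s)$.

Conversely, fix $\mathsf s$ and such a decorated hypermap $\bar M$. There are $\varepsilon(\mathsf s)$ classes of connected $\Z/\ell$-covers of $\bar C$ with the prescribed branching, and each has automorphism group $\Z/\ell$. Each is an $r$-hypermap of genus $g$, and we take for $\gamma$ the deck transformation corresponding to $1$. The $c_i$ faces over the $i$-th face of $\bar M$ have length $a_i$ and are permuted cyclically by $\gamma$. They can therefore be labelled in $c_i$ ways so that $\gamma$ induces $\tau$.

So the groupoid of labelled covers of $\bar M$ has mass $c_1\cdots c_m\,\varepsilon(\mathsf s)/\ell$. We divide by $|\Aut\bar M|$, sum over $\bar M$ and $\mathsf s$, and divide by the number of numberings.
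\end{proof}

\section{Functions on the spectral curves}\label{sec:curve}

In this section we let the hyperedges have any length up to $r$ and study the resulting family of curves.

\subsection{Generating functions}
Let $q=(q_0,\dots,q_{r-1})$ and $q_r=1$. Give a hypermap with hyperedges of length at most $r$ the weight $1/|\Aut|$, times $q_0$ for each vertex, times $q_j$ for each hyperedge of length $j$. Let $W_h(\vec a;q)$ be the total weight of such hypermaps of genus $h$ with labelled faces of lengths $\vec a$. This is a polynomial in $q$, and at the point $q^*=(1,0,\dots,0)$ we have
\begin{equation}\label{eq:deriv}
w_h(\vec a;\vec\jmath)=\partial_{q_{j_1}}\cdots\partial_{q_{j_K}}W_h(\vec a;q)\big|_{q=q^*}.
\end{equation}
Define
\[
x(z)=\sum_{j=0}^r q_jz^{j-1},\qquad R(z)=-z^2x'(z),\qquad
H_{h,m}=\sum_{\vec a}W_h(\vec a;q)\prod_{i=1}^m x(z_i)^{-a_i}.
\]
The last expression is a series near $z_1=\dots=z_m=0$ that vanishes whenever one of the $z_i$ does.

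At $q^*$ we have $x=z^{-1}+z^{r-1}$ and $R=1-(r-1)z^r$. From now on $q$ stays so close to $q^*$ that the polynomial $R$ has $r$ simple non-zero roots and $x$ does not vanish at any of them.

We use the following known result.

\begin{theorem}[\cite{CEO,DOPS,ACEH}, together with \cite{EO,E}]\label{thm:known}
We have
\begin{align}
W_0(a;q)&=\frac{1}{a(a+1)}\,[z^{-1}]\,x(z)^{a+1},\label{eq:01}\\
d_1d_2H_{0,2}&=\frac{dz_1dz_2}{(z_1-z_2)^2}-\frac{dx_1dx_2}{(x_1-x_2)^2}.\label{eq:02}
\end{align}
For $2h-2+m>0$, the form $d_1\cdots d_mH_{h,m}$ is, up to sign, the expansion of the differential that the topological recursion assigns to the curve $x=x(z)$, $y=z$. In particular it is a linear combination, with coefficients holomorphic in $q$, of the forms
\[
\prod_{i=1}^m d\Big(\Big(\frac{d}{dx_i}\Big)^{d_i}\frac1{z_i-\rho_i}\Big),\qquad R(\rho_i)=0,\qquad \sum_i d_i\leq3h-3+m .
\]
\end{theorem}

\subsection{A filtered space of rational functions}
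Near a root $\rho$ of $R$ we use the coordinate $\zeta$ with $x=x(\rho)+\zeta^2$.

\begin{definition}
Let $\Theta_d$ be the space of rational functions of $z$ with the following properties. They vanish at $z=0$. They have no poles other than the roots of $R$, not even at $\infty$. At each root the principal part is odd in $\zeta$ and has order at most $2d+1$.

Let $\Theta^{(m)}_d$ be the sum of the spaces $\Theta_{d_1}\otimes\dots\otimes\Theta_{d_m}$ with $\sum d_i\leq d$.
\end{definition}

\begin{lemma}\label{lem:basis}
Let $D=-x\,d/dx$. The functions $D^i(z^s/R)$ with $0\leq i\leq d$ and $1\leq s\leq r$ form a basis of $\Theta_d$.
\end{lemma}

\begin{proof}
The functions $z^s/R$ form a basis of $\Theta_0$. We have $D=(xz^2/R)\,\partial_z$, and the coefficient $xz^2/R$ vanishes at $0$ and is $O(z)$ at $\infty$. So $D$ preserves the conditions at these two points.

Near $\rho$ we have $D=-(x/2\zeta)\,\partial_\zeta$. This operator preserves parity, and it sends even holomorphic functions to holomorphic ones. Since $x(\rho)\neq0$, it raises the order of an odd pole by exactly two. Hence the $r(d+1)$ listed functions lie in $\Theta_d$ and are independent. An element of $\Theta_d$ is determined by its principal parts, so $\dim\Theta_d\leq r(d+1)$.
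\end{proof}

The next lemma is a form of the correspondence, established in \cite{KLS}, between quasi-polynomiality and functions on the curve.

\begin{lemma}\label{lem:dict}
Let $q=q^*$. The space $\Theta_d^{(m)}$ consists exactly of the functions with an expansion
\[
\sum_{\vec a}Q^{\langle\vec a\rangle}(\vec a)\prod_{i=1}^mB(a_i)\,x_i^{-a_i},
\]
where each $Q^{\langle\vec a\rangle}$ is a polynomial of degree at most $d$.
\end{lemma}

\begin{proof}
The coefficient of $x^{-a}$ in $z^s/R$ is
\[
-\Res_{z=0}\frac{z^s}{R}\,x^{a-1}\,dx=[z^{a-s}](1+z^r)^{a-1}.
\]
It vanishes unless $a\equiv s \pmod r$. In that case it equals $B(a)$ for $s<r$, and $\binom{a-1}{[a]-1}=B(a)/(r-1)$ for $s=r$. The operator $D$ multiplies the coefficient of $x^{-a}$ by $a$. Now apply lemma~\ref{lem:basis} in each variable.
\end{proof}

\subsection{Deformations}
Let $\delta_j$ be the derivative in $q_j$ taken at fixed $x_1,\dots,x_m$. As in \cite{EO}, it is essential that $x$, and not $z$, is kept fixed. For $0\leq j<r$ we have
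\[
\delta_jz=\frac{z^{j+1}}{R(z)}=:V_j(z).
\]
This function vanishes at $0$ and is regular at $\infty$.

\begin{lemma}\label{lem:delta}
If $f\in\Theta^{(m)}_d$ depends holomorphically on $q$, then $\delta_jf\in\Theta^{(m)}_{d+1}$, and it again depends holomorphically on $q$.
\end{lemma}

\begin{proof}
The basis of lemma~\ref{lem:basis} is holomorphic in $q$, so by the Leibniz rule it is enough to treat $m=1$. The function $\delta_jf=\partial_{q_j}f+V_j\,\partial_zf$ is rational, vanishes at $0$, and has poles only at the roots of $R$.

Near a root $\rho$ we have $\delta_j\zeta=-\kappa/2\zeta$, where $\kappa$ is the derivative of the critical value $x(\rho)$ in $q_j$. So $\delta_j$ acts on a Laurent series in $\zeta$ by differentiating its coefficients and adding $-(\kappa/2\zeta)\,\partial_\zeta$. This keeps the even part holomorphic and raises the order of the odd part by at most two.
\end{proof}

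\section{Quasi-polynomiality results}\label{sec:main}

In this section we state and prove the main theorem.

\begin{theorem}[Quasi-polynomiality for unweighted numbers of hypermaps]\label{thm:main}
Let $r\geq2$ and $2g-2+n>0$, and let $\tau\in S_n$ have cycles of lengths $c_1,\dots,c_m$. Then
\[
u^\tau_g(\vec a)=\sum_\ell P_\ell(a_1,\dots,a_m)\prod_{i=1}^m B\Big(\frac{a_ic_i}{\ell}\Big).
\]
The sum runs over the common multiples $\ell\leq6(2g-2+n)$ of $c_1,\dots,c_m$ that divide all $a_ic_i$. Each $P_\ell$ is a polynomial whose coefficients depend only on $r$, $g$, $\tau$, $\ell$ and the residues $\langle a_ic_i/\ell\rangle$. Its degree is at most the maximum of $3h-3+m+k+p$ over the symmetry types of order $\ell$.
\end{theorem}

The proof rests on the following extension of \eqref{eq:weighted}.

\begin{proposition}\label{prop:dec}
Let $0\leq j_s\leq r/2$ for all $s$, and let $2h-2+m+K>0$. Then
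\[
w_h(\vec a;\vec\jmath)=Q^{\langle\vec a\rangle}(\vec a)\prod_{i=1}^mB(a_i),
\]
where each $Q^{\langle\vec a\rangle}$ is a polynomial of degree at most $3h-3+m+K$.
\end{proposition}

\begin{proof}
By \eqref{eq:deriv} and lemma~\ref{lem:dict}, the statement is equivalent to
\begin{equation}\label{eq:goal}
\delta_{j_1}\cdots\delta_{j_K}H_{h,m}\big|_{q=q^*}\in\Theta^{(m)}_{3h-3+m+K}.
\end{equation}
We distinguish three cases.

\emph{The case $2h-2+m>0$.} The operator $d/dx=-(z^2/R)\,\partial_z$ preserves regularity at $0$ and $\infty$, and it preserves parity in $\zeta$. Hence $(d/dx)^d(z-\rho)^{-1}$ lies in $\Theta_d$ up to an additive constant. Since $H_{h,m}$ vanishes at $z_i=0$, theorem~\ref{thm:known} gives $H_{h,m}\in\Theta^{(m)}_{3h-3+m}$ for all $q$ near $q^*$. Applying lemma~\ref{lem:delta} $K$ times gives \eqref{eq:goal}.

\emph{The case $(h,m)=(0,2)$.} Here $K\geq1$. By \eqref{eq:02}, the function $H_{0,2}$ equals $\log(z_1-z_2)-\log(x_1-x_2)$ up to functions of one variable, and $\delta_j$ annihilates the second logarithm. Write
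\[
V_j(z)=\text{const}+\sum_\rho\frac{\beta_\rho}{z-\rho}.
\]
Then
\[
\delta_j\log(z_1-z_2)=\frac{V_j(z_1)-V_j(z_2)}{z_1-z_2}=-\sum_\rho\frac{\beta_\rho}{(z_1-\rho)(z_2-\rho)}.
\]
The functions of one variable are fixed by the vanishing at $z_1=0$ and at $z_2=0$. We obtain
\[
\delta_jH_{0,2}=-\sum_\rho\beta_\rho\Big(\frac1{z_1-\rho}+\frac1\rho\Big)\Big(\frac1{z_2-\rho}+\frac1\rho\Big)\in\Theta^{(2)}_0 .
\]
The remaining $K-1$ derivatives are covered by lemma~\ref{lem:delta}.

\emph{The case $(h,m)=(0,1)$.} Here $K\geq2$. Put $J=\sum_sj_s$. Differentiating \eqref{eq:01} shows that $w_0(a;\vec\jmath)$ vanishes unless $a\equiv J\pmod r$, and that in this case
\begin{equation}\label{eq:tree}
w_0(a;\vec\jmath)=\frac{(a-1)!}{\nu!\,(a+1-K-\nu)!},\qquad \nu=[a]-[J].
\end{equation}
As usual, the reciprocal of the factorial of a negative integer is zero. If $[J]\leq K-2$, then
\[
\frac{w_0(a;\vec\jmath)}{B(a)}=\prod_{i=0}^{[J]-1}\big([a]-i\big)\prod_{i=1}^{K-2-[J]}\big(a-[a]-i\big),
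\]
which is a polynomial of degree $K-2$ on the residue class of $J$.

Our hypothesis gives $[J]\leq K/2$. So the inequality $[J]\leq K-2$ can fail only for $K=2$ and $J=r$. In that case $r$ divides $a$, and \eqref{eq:tree} equals $B(a)/(r-1)$.
\end{proof}

\begin{remark}\label{rem:sharp}
The bound on the $j_s$ cannot be dropped. For $r=3$, $\vec\jmath=(2,2)$ and $a\equiv1\pmod3$, formula~\eqref{eq:tree} gives
\[
w_0(a;\vec\jmath)=B(a)\cdot\frac{[a]}{2[a]+1}.
\]
\end{remark}

\begin{proof}[Proof of theorem~\ref{thm:main}]
By lemma~\ref{lem:finite}, the sum \eqref{eq:quot} runs over a finite set that does not depend on $\vec a$, and each of its terms satisfies $2h-2+m+k+p>0$. The entries of $\vec\jmath(\mathsf s)$ are zero or proper divisors of $r$, so they are at most $r/2$. We apply proposition~\ref{prop:dec} to each term and collect the terms with the same $\ell$.
\end{proof}

\begin{corollary}
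For $2g-2+n>0$ the series $\sum_{\vec a}u_g^\tau(\vec a)\prod_i X_i^{-a_i}$ is algebraic.
\end{corollary}

\begin{proof}
By \eqref{eq:quot} and \eqref{eq:goal}, it is a finite sum over symmetry types. Each term is a rational function of $z_1,\dots,z_m$, where $z_i^{-1}+z_i^{r-1}=X_i^{\ell/c_i}$.
\end{proof}

\section{Lattice points in the coarse moduli space}\label{sec:lattice}

In this section $r=2$ and $2g-2+n>0$. Consider the metric ribbon graphs of genus $g$ with all valences at least three and with $n$ labelled faces of prescribed perimeters. By Strebel's theorem, their isomorphism classes form a cell decomposition of the coarse moduli space $M_{g,n}$, compatible with relabelling.

The \emph{lattice points} are the classes whose edge lengths are integers. Subdividing the edges identifies them with the classes of maps without vertices of valence one. Let $N^\tau_g(\vec a)$ be the number of lattice points fixed by $\tau$, where the perimeters take the value $a_i$ on the $i$-th cycle of $\tau$.

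\begin{theorem}\label{thm:lattice}
Let $L$ be the least common multiple of the orders $\ell$ of the symmetry types for $(g,\tau)$. On each residue class of $\vec a$ modulo $2L$, the number $N^\tau_g(\vec a)$ is a polynomial in $a_1^2,\dots,a_m^2$. The constant term of the polynomial on the zero class is
\[
\sum_i(-1)^i\operatorname{tr}\big(\tau\mid H^i(M_{g,n};\mathbb{Q})\big).
\]
\end{theorem}

\begin{proof}
Call a decorated map \emph{pruned} if it has no unmarked vertex of valence one. Let $\hat w_h(\vec b;\vec\jmath)$ be the weighted number of pruned decorated maps. In the proof of proposition~\ref{prop:quot}, an unmarked vertex of $\bar M$ has the same valence as its preimages, while the preimages of a marked vertex have valence at least two. So $M$ has no vertex of valence one if and only if $\bar M$ is pruned. Hence \eqref{eq:quot} holds with $N^\tau_g$ and $\hat w$ in place of $u_g^\tau$ and $w$.

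Let $2h-2+m+K>0$. Deleting unmarked leaves repeatedly from a decorated map leads to a unique pruned one. It has at least one dart, since the map is not a plane tree with fewer than two marks. Conversely, the original map is recovered by inserting an arbitrary rooted plane tree in each corner. A corner together with its tree has the generating function
\[
\sum_{i\geq0}\frac1{i+1}\binom{2i}{i}x^{-2i-1}=z,\qquad x=z+z^{-1}.
\]
Therefore
\[
\sum_{\vec b}\hat w_h(\vec b;\vec\jmath)\prod_iz_i^{b_i}=\sum_{\vec a}w_h(\vec a;\vec\jmath)\prod_ix_i^{-a_i},
\]
and by \eqref{eq:goal} this function lies in $\Theta^{(m)}_{3h-3+m+K}$.

For $r=2$ and $q=q^*$, the involution $\zeta\mapsto-\zeta$ is $z\mapsto1/z$. Up to additive constants, the functions
\[
(z\partial_z)^{2i}\frac{\pm z}{1\mp z}=\sum_{b\geq1}(\pm1)^bb^{2i}z^b,\qquad 0\leq i\leq d,
\]
are odd under this involution. They are $2(d+1)$ independent elements of $\Theta_d$, so they form a basis. Thus $\hat w_h(\vec b;\vec\jmath)$ is a polynomial in the $b_i^2$ on each class modulo $2$. Substituting $b_i=a_ic_i/\ell$ proves the first statement.

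For the constant term we adapt the argument of \cite{N}. Let all perimeters be equal to $t$. For a labelled ribbon graph $\Gamma$ and an automorphism $\gamma$ of the unlabelled graph that induces $\tau$, let $\Pi_{\Gamma,\gamma}$ be the set of $\gamma$-invariant metrics with all perimeters equal to $1$. It is empty or a relatively open rational polytope. The function
\[
\sum_{\Gamma}\frac1{|\Aut\Gamma|}\sum_\gamma\mathbf 1_{\Pi_{\Gamma,\gamma}}
\]
pushes forward to the indicator function of the fixed locus $M_{g,n}^\tau$. Hence $N_g^\tau(t,\dots,t)$ is the same linear combination of the numbers of integer points in the polytopes $t\,\Pi_{\Gamma,\gamma}$.

By Ehrhart's theorem and reciprocity, for sufficiently divisible $t$ each of these numbers is a polynomial in $t$ with constant term $\chi_c(\Pi_{\Gamma,\gamma})$. So the constant term we are computing is $\chi_c(M^\tau_{g,n})$. By the Lefschetz formula for maps of finite order, this is the alternating trace of $\tau$ on compactly supported cohomology. By Poincar\'e duality with rational coefficients, it is also the alternating trace on ordinary cohomology.
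\end{proof}

\appendix
\section{Computations for one-face tori and for the unstable cases}\label{sec:app}

In this appendix we evaluate \eqref{eq:quot} in the simplest cases, with $\tau=\mathrm{id}$.

\subsection{The case $(g,n)=(1,1)$, $r=2$}
For $\ell>1$ all symmetry types have $h=0$. The orders at the marked cells are $(2,2,2)$, $(3,3)$, $(2,4)$ and $(2,3)$ for $\ell=2,3,4,6$, with $\varepsilon=1,2,2,2$ respectively. The term $\ell=1$ is the Harer--Zagier number \cite{HZ} divided by $\mu$, and the other terms are given by \eqref{eq:tree}. Setting $B=0$ at non-integers, we find for even $\mu$:
\[
u_{1;\mu}=\frac{\mu-2}{24}B(\mu)+\frac{\mu-2+\mathbf 1_{4\mid\mu}}{12}B\Big(\frac\mu2\Big)+\frac13B\Big(\frac\mu3\Big)+\frac12B\Big(\frac\mu4\Big)+\frac13B\Big(\frac\mu6\Big).
\]
For $\mu=4,6,8,10,12$ this gives $1,3,11,46,204$.

To pass to lattice points we re-expand in $z$. This replaces $B(a)$ by $1$, and it replaces $aB(a)$ by $a^2/2$ for even $a$ and by $(a^2+1)/2$ for odd $a$. For even $b$ we get
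\[
N^{\mathrm{id}}_1(b)=\frac{b^2-4}{24}+\frac12\,\mathbf 1_{4\mid b}+\frac23\,\mathbf 1_{6\mid b}.
\]
On multiples of $12$ the constant term is $-\frac16+\frac12+\frac23=1$, which is the Euler characteristic of $M_{1,1}\cong\mathbb{C}$.

\subsection{The cases $(g,n)=(0,1)$ and $(0,2)$}
Proposition~\ref{prop:quot} does not use stability. With Euler's function $\varphi$ it gives
\begin{align*}
u_{0;\mu}&=w_0(\mu)+\sum_{\ell\mid\mu,\ \ell\geq2}\frac{\varphi(\ell)}{\ell}\Big(w_0\big(\tfrac\mu\ell;0\big)+\mathbf 1_{\ell\mid r}\,w_0\big(\tfrac\mu\ell;\tfrac r\ell\big)\Big),\\
u_{0;(\mu_1,\mu_2)}&=\sum_{\ell\mid\mu_1,\ \ell\mid\mu_2}\frac{\varphi(\ell)}{\ell}\,w_0\big(\tfrac{\mu_1}\ell,\tfrac{\mu_2}\ell\big).
\end{align*}
In contrast with \eqref{eq:intro}, symmetries of arbitrarily large order contribute to both formulas.

\end{document}
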